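# Rewarding Truth-telling When Agents Can Talk: Mutual Information from One Question and Two Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

Mechanisms that elicit unverifiable information pay agents for the correlation between their reports, and their guarantees assume that the agents do not communicate. We show that this assumption can be dropped.

We give a detail-free mechanism for two agents and one question in which truth-telling is a strict equilibrium and pays each agent the Shannon mutual information between the signals. No equilibrium pays either agent more, even if the agents first share randomness and exchange arbitrarily many messages. For full-rank priors, only relabelings of the signals pay as much. The mechanism extends to any number of agents who talk in public.

We also characterize what two agents can be paid under this guarantee. A continuous nonnegative function of the prior can be paid exactly when it is invariant under relabeling and concave in each marginal. Among the $f$-mutual informations, only Shannon's qualifies once an agent has three possible signals.

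Finally, we show that first-order forecasts do not suffice, and that no mechanism withstands three or more agents who can run a protocol over private channels.

## 1 Introduction

Students who grade the same essay, annotators who label the same image and referees who read the same paper give judgments that nobody can check. Peer prediction [MRZ05] rewards such agents by comparing their reports. The comparison is meaningful only if the reports are correlated because the observations are. But these agents can often talk, and one short conversation produces perfect agreement at no cost.

A designer therefore faces two challenges:

1. agents may gain from a tacit agreement on uninformative reports; and
2. agents may gain from an explicit agreement, reached by exchanging messages.

The literature studies the first and assumes the second away. Its usual goals are:

- ***detail free:*** the mechanism does not know the prior;
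- ***strictly truthful:*** truth-telling is a strict Bayesian Nash equilibrium;
- ***focal:*** no other equilibrium pays more.

We add a goal that addresses the second challenge:

- ***communication-proof:*** no equilibrium pays any agent more than truth-telling, even when the agents can talk before they report.

Kong and Schoenebeck [KS19] organized the area around the Mutual Information Paradigm, which pays each agent the mutual information between her report and a peer's. A lie is a form of data processing, so it cannot raise the payment. They realize the paradigm in general with infinitely many questions or infinitely many agents. Their argument needs each agent to process her signal alone. If two agents both report the same shared coin, their mutual information is maximal.

### 1.1 Our Contributions

Our main result (Theorem 3.1) is a detail-free, strictly truthful and communication-proof mechanism for **two agents and one question**. It pays truthful agents exactly their Shannon mutual information. The agents may be heterogeneous. Their common prior needs only full support and distinct posteriors for distinct signals.

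To our knowledge, no earlier mechanism has been shown to resist communication. Even without communication, the best published detail-free guarantee that we know for one question needs three agents [SY22].

**High Level Techniques and Insights.** Write $I(X;Y)=H(Y)-H(Y|X)$, where Alice sees $X$ and Bob sees $Y$. The log score of Alice's forecast supplies the second term. The first needs the prior probability of Bob's report, which depends on his strategy. This is the "unknown strategy" problem of [KS19]. Earlier mechanisms obtain that probability from a third agent or from other questions.

We obtain it from Bob. Call $1/\Pr[Y|X]$ Alice's *surprise* at his answer. Under full support,

$$\mathbb E\left[\frac1{\Pr[Y|X]}\ \Big|\ Y=y\right]=\frac1{\Pr[Y=y]}.$$

So we ask each agent how surprised the other will be. In any other equilibrium this identity becomes an inequality in the direction we need. Moreover, optimal forecasts condition on everything the agents have said to each other, so correlation created by talk earns nothing.

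**Further Results.**

1. The mechanism does not reward sharing one agent's work, or coordinating on a public feature of the question (Section 4).
2. We characterize the functions of the prior that a communication-proof two-agent mechanism can pay. The condition is concavity in each marginal, and it singles out Shannon's among the $f$-mutual informations (Section 5).
3. Forecasts of answers alone do not suffice for two agents. With private channels, communication-proofness is attainable for two agents and for no larger number (Section 6).

**Scope.** Agents exchange messages, but they have no outside mediator and cannot bind each other to false forecasts. They are computationally unbounded, so cryptography cannot replace a mediator as it does in [DHR00]. We allow them to commit to their messages. This strengthens our positive results, and the negative results in Section 5 and Proposition 6.3 rely on it. Like the Bayesian Truth Serum, our main mechanism has unbounded payments. Section 5 gives a bounded but discontinuous alternative.

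### 1.2 Related Work

*(1) Single-question, detail-free mechanisms.* The Bayesian Truth Serum [Pre04] is focal with infinitely many conditionally i.i.d. agents. Later mechanisms make truth-telling an equilibrium in small groups [WP12, RF14]. The Disagreement Mechanism [KS18] pays truth-telling at least as much as every symmetric equilibrium, and treats asymmetric equilibria asymptotically.

The closest earlier work is the Differential Peer Prediction of Schoenebeck and Yu [SY22]. It is strictly focal up to relabeling with three heterogeneous agents, one of whom forecasts a second before and after hearing from a third. Related log-score games appear in a working paper of Prelec [Pre21]. Paying a difference of log scores comes from this line of work and from [KS19].

*(2) Multi-question mechanisms.* Following [DG13], Kong [Kon20] realized the paradigm with finitely many questions. The limits of this approach are studied in [Kon26, ABC+26]. These results assume that an agent applies one private strategy to every question. Frongillo [Fro26] shows that agents who agree on a fixed list of answers can earn more than truthful agents in Kong's mechanism. Gao, Wright and Leyton-Brown [GWL16] show that coordination on cheap signals undermines a broad class of mechanisms.

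*(3) Communication and secure computation.* That public discussion cannot increase conditional mutual information is a basic fact of secret key agreement [Mau93, AC93]. It also underlies lower bounds for two-party secure computation [WW08]. Lemma 2.6 is the standard form of this fact. Concavity in each marginal appears in the study of long cheap talk [AH03] and interactive source coding [MI13].

*(4) Recovering a prior from beliefs.* Higher-order expectations determine a common prior [Sam98], and Brooks [Bro13] elicits the prior in auctions. The identity above is the harmonic mean identity of Bayesian computation [NR94]. The mechanism of Section 5 uses cross-reports in the manner of [Mas99] and an agreement argument in the manner of [Aum76].

## 2 Preliminaries

**General Setting.** There are $n\ge2$ agents and one question. Agent $i$ receives a signal $\Psi_i$ from a finite set $\Sigma_i$ with $|\Sigma_i|\ge 2$. The profile $\Psi$ is drawn from a common prior $Q$. We write $Q_i$ and $Q_{-i}$ for the marginals, and $Q(\cdot|\sigma_i)$ for agent $i$'s posterior on $\Sigma_{-i}=\prod_{j\neq i}\Sigma_j$. Put

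$$K_i(\sigma)=\frac{Q(\sigma)}{Q_i(\sigma_i)\,Q_{-i}(\sigma_{-i})},\qquad\text{so that}\qquad I(\Psi_i;\Psi_{-i})=\mathbb E\log K_i(\Psi).$$

We abbreviate $K_i(\Psi)$ to $K_i$. Logarithms are natural.

**Definition 2.1 (Admissible prior).** $Q$ is *admissible* if it has full support and, for every $i$, the posteriors $Q(\cdot|\sigma_i)$, $\sigma_i\in\Sigma_i$, are distinct. It has *full rank* if, for every $i$, they are linearly independent.

When the signal sets have equal size, almost every prior is admissible and has full rank.

### 2.1 Basic Game Theory Concepts

**Definition 2.2 (Mechanism).** A mechanism specifies a set of reports for each agent, and payments $u_i\in[-\infty,\infty)$ as measurable functions of the reports. Neither depends on $Q$. It also specifies a truthful report $\tau_i(\sigma_i,Q)$.

**Definition 2.3 (Scheme).** A scheme uses a public coin $Z_0$ and private coins $\rho_1,\dots,\rho_n$, independent of each other and of $\Psi$.

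- In rounds $k=1,2,\dots$ the agents speak in rotation. The speaker announces $M_k$, a function of her signal, her coin and the record $Z_{k-1}=(Z_0,M_1,\dots,M_{k-1})$.
- Let $Z=(Z_0,M_1,M_2,\dots)$. Agent $i$ finally submits a report that is a function of her *view* $F_i=(\Psi_i,\rho_i,Z)$.

Coins, messages and reports lie in standard Borel spaces, and all functions are measurable. A scheme is *silent* if all messages are empty.

A message may be empty and may ignore some of its inputs. So schemes include finite conversations, simultaneous messages and talk before the signals arrive. Every message is heard by everyone, which for two agents is no restriction.

**Definition 2.4 (Stable scheme).** A scheme is *stable* if all payments are integrable and no agent can raise her expected payment by replacing her final report with another function of her view.

Every Nash equilibrium with integrable payments, of any game in which the agents talk and then report, is a stable scheme. Ordinary Bayesian Nash equilibria are the stable silent schemes with constant $Z_0$.

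### 2.2 Mechanism Design Goals

- **Strictly truthful.** For every admissible $Q$, truthful payments are finite, and $\tau_i(\sigma_i,Q)$ is the unique best response of agent $i$ with signal $\sigma_i$ when the others are truthful.
- **Communication-proof.** For every admissible $Q$, no stable scheme gives any agent a higher expected payment than silent truth-telling.

Under a strictly truthful mechanism, truth-telling remains an equilibrium when talk is available: everyone stays silent and ignores what is said.

Suppose that each report contains an answer $x_i\in\Sigma_i$. A scheme is a *relabeling* if $Z$ is independent of $\Psi$ and $x_i=\pi_i(\Psi_i)$ almost surely, for permutations $\pi_i$ that depend only on $Z$. No detail-free mechanism can always pay truth-telling strictly more than every relabeling [KS19].

### 2.3 Mechanism Design Tools

The first tool follows from $\log y\le y-1$.

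**Fact 2.5.** If $Y>0$ almost surely and $\mathbb E Y\le1$, then $\mathbb E\log Y\le0$, with equality only if $Y=1$ almost surely.

For the second, fix a scheme and an agent $i$. Let $P$ be the true probability measure. Let $P^\circ$, with expectation $\mathbb E^\circ$, be the measure obtained by running the same scheme with $\Psi$ drawn from $Q_i\otimes Q_{-i}$. Put $A=(\Psi_i,\rho_i)$ and $B=(\Psi_{-i},\rho_{-i})$.

**Lemma 2.6 (Talk preserves independence).** $P$ has density $K_i$ with respect to $P^\circ$. Under $P^\circ$, the variables $A$ and $B$ are independent given $Z_k$, for every $k$, and also given $Z$.

*Proof.* Everything is a function of the signals and the coins, and only the law of the signals has changed. This gives the density.

Under $P^\circ$, $A$ and $B$ are independent given $Z_0$. Suppose that they are independent given $Z_{k-1}$. The message $M_k$ is a function of $(A,Z_{k-1})$ or of $(B,Z_{k-1})$. Conditioning on it changes the conditional law of only one of the two, so they remain independent given $Z_k$.

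Finally, for bounded $f$ and $g$, let $k\to\infty$ in
$$\mathbb E^\circ[f(A)g(B)|Z_k]=\mathbb E^\circ[f(A)|Z_k]\;\mathbb E^\circ[g(B)|Z_k]$$
and use martingale convergence. ∎

## 3 A Communication-Proof Mechanism

Arrange the agents in a cycle. Agent $j=i+1$ is the *auditor* of agent $i$. Two agents audit each other. We write $x_{-ij}$ for the answers of the agents other than $i$ and $j$. It is empty when $n=2$.

**Surprise Forecast Mechanism.**

**Report.** Agent $i$ submits

- an answer $x_i\in\Sigma_i$;
- a forecast $p_i$ of the others' answers, which is a distribution on $\Sigma_{-i}$;
- a table $t_i:\Sigma_{-i}\to(0,\infty)$, which forecasts the surprise of agent $i-1$ for each list of answers that the others may give.

The truthful report is
$$x_i=\sigma_i,\qquad p_i=Q(\cdot|\sigma_i),\qquad t_i(\sigma_{-i})=\frac{1}{Q(\sigma_{-(i-1)}\,|\,\sigma_{i-1})}.$$

**Payment.** With $j=i+1$, define

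$$S_i=\frac1{p_i(x_{-i})},\qquad T_i=t_j(x_{-j}),\qquad W_i=\sum_{a\in\Sigma_i}p_j(a\,|\,x_{-ij})\;t_j(a,x_{-ij}).$$

Thus $S_i$ is agent $i$'s surprise, $T_i$ is her auditor's forecast of it, and $W_i$ is that forecast averaged over her possible answers. If $p_j$ gives $x_{-ij}$ probability zero, set $W_i=1$. Agent $i$ is paid

$$u_i=\log W_i-\tfrac12\log S_i-\tfrac12\log T_i-\varphi\!\left(\frac{S_{i-1}}{T_{i-1}}\right),\qquad \varphi(s)=s-1-\log s .$$

The function $\varphi$ is the Itakura–Saito loss. It is nonnegative and vanishes only at $1$, and we set $\varphi(\infty)=\infty$.

For example, let two agents see uniform bits that agree with probability $0.8$. Each truthful agent forecasts agreement with probability $0.8$. She expects her peer's surprise to be $1.25$ if they agree and $5$ if they do not. So $W_i=2$, and she is paid $\log 1.6$ or $\log 0.4$. If instead the agents settle on their answers in advance, their best forecasts give $S_i=T_i=W_i=1$, and they are paid nothing.

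**Theorem 3.1.** For every $n\ge2$, the Surprise Forecast Mechanism has the following properties.

1. It is strictly truthful. Under truth-telling $u_i=\log K_i$, so agent $i$'s expected payment is $I(\Psi_i;\Psi_{-i})$.
2. It is communication-proof. More generally, let the signals have any distribution on any finite sets, which need not be the answer sets. Then every stable scheme satisfies
$$\mathbb E\,u_i\le I(\Psi_i;\Psi_{-i})\quad\text{for every } i,$$
with equality only if $u_i=\log K_i$ almost surely.
3. Let $Q$ be admissible, and suppose that $Q$ has full rank or that the scheme is silent. A stable scheme that attains the bound for every agent is a relabeling. When $n=2$, a stable scheme that attains it for one agent is a relabeling.

The proof of part 2 uses only that the forecasts cannot be improved. So the bound holds even if the agents commit to both their messages and their answers.

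### 3.1 Truthfulness

*Proof of Theorem 3.1(1).* Suppose that the others are truthful and agent $i$ reports $(a,p,t)$. Then $T_i=1/Q(\Psi_{-i}|a)$. By Bayes' rule,

$$W_i=\sum_{a'}\frac{Q(a'|\Psi_{-i})}{Q(\Psi_{-i}|a')}=\sum_{a'}\frac{Q_i(a')}{Q_{-i}(\Psi_{-i})}=\frac1{Q_{-i}(\Psi_{-i})}.$$

Therefore

$$u_i=\frac12\log\frac{p(\Psi_{-i})}{Q_{-i}(\Psi_{-i})}+\frac12\log\frac{Q(\Psi_{-i}|a)}{Q_{-i}(\Psi_{-i})}-\varphi\!\left(\frac{S_{i-1}}{T_{i-1}}\right).\tag{1}$$

Condition on $\Psi_i=\sigma_i$. The log score is strictly proper, so the expectation of the first term is maximized only by $p=Q(\cdot|\sigma_i)$. The posteriors are distinct, so that of the second is maximized only by $a=\sigma_i$. The third term is at most zero. Given $a=\sigma_i$, it vanishes for every value of $\Psi_{-i}$ exactly when $t$ is the truthful table.

So the truthful report is the unique best response, and with it (1) equals $\log K_i$. ∎

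### 3.2 No Scheme Pays More

We first show that stability determines the forecasts, whatever the agents have said and however they choose their answers.

**Lemma 3.2.** In a stable scheme, for every $i$ and $j=i+1$, almost surely

$$p_i=P(x_{-i}=\cdot\,|\,F_i),\qquad T_i=\mathbb E[S_i\,|\,F_j,x],\qquad W_i=\mathbb E[S_i\,|\,F_j,x_{-i}].$$

*Proof.* The forecast $p_i$ enters $u_i$ only through $\frac12\log p_i(x_{-i})$. Let $p^*=P(x_{-i}=\cdot\,|F_i)$ and $Y=p_i(x_{-i})/p^*(x_{-i})$. Then $\mathbb EY\le1$, and $Y>0$ almost surely because $u_i$ is integrable. Switching to $p^*$ gains $-\frac12\log Y$. By stability and Fact 2.5, $Y=1$. So $p_i$ agrees with $p^*$ on the support of $p^*$, and hence $p_i=p^*$.

The table $t_j$ enters $u_j$ only through $-\varphi(S_i/T_i)$. Fix $b\in\Sigma_{-j}$ and an event $E$ determined by $F_j$. Let $D=E\cap\{x_{-j}=b\}$. If agent $j$ multiplies $t_j(b)$ by $e^\delta$ on $E$, she gains

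$$\mathbf 1_D\left[(1-e^{-\delta})\,\frac{S_i}{T_i}-\delta\right].$$

For $\delta>0$ this is bounded below, so its expectation exists. By stability the expectation is at most zero. Letting $\delta\downarrow0$ gives $\mathbb E[\mathbf 1_DS_i/T_i]\le P(D)$. The gain is therefore integrable for every $\delta$, and letting $\delta\uparrow0$ gives the reverse inequality.

Thus $\mathbb E[S_i/T_i\,|\,F_j,x_{-j}]=1$. Since $x_j$ is determined by $F_j$, and $T_i$ by $(F_j,x_{-j})$, the second identity follows.

By the first identity for agent $j$, the distribution $p_j(\cdot|x_{-ij})$ is the law of $x_i$ given $(F_j,x_{-i})$. So $W_i=\mathbb E[T_i|F_j,x_{-i}]$, and the tower property gives the third identity. ∎

The key step compares the agent's forecast with the one she would make after the same conversation if her signal were independent of the others'.

*Proof of Theorem 3.1(2).* Fix $i$ and put $r(b)=P^\circ(x_{-i}=b\,|\,Z)$. The answers $x_{-i}$ are a function of $(B,Z)$, so Lemma 2.6 gives

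$$r(b)=P^\circ(x_{-i}=b\,|\,F_i).\tag{2}$$

Write $r$ for $r(x_{-i})$. It is positive almost surely under $P^\circ$, and hence under $P$. Define

$$Y_1=\frac1{S_i\,r\,K_i},\qquad Y_2=W_i\,r,\qquad Y_3=\frac{S_i}{T_i}.$$

These are positive and finite $P$-almost surely, and

$$u_i=\log K_i+\log Y_1+\log Y_2+\tfrac12\log Y_3-\varphi\!\left(\frac{S_{i-1}}{T_{i-1}}\right).\tag{3}$$

We show that each of the three has mean at most one.

For $Y_1$, change measure and use (2):

$$\mathbb E Y_1\le\mathbb E^\circ\,\frac{p_i(x_{-i})}{r(x_{-i})}=\mathbb E^\circ\sum_{b:\,r(b)>0}p_i(b)\le1.$$

For $Y_2$, note that the record $Z$ belongs to both $F_i$ and $F_j$. So $r$ is determined by $(F_j,x_{-i})$, and the vector $r(\cdot)$ is determined by $F_i$. The third and then the first identity of Lemma 3.2 give

$$\mathbb E Y_2=\mathbb E[S_i\,r]=\mathbb E\,\frac{r(x_{-i})}{p_i(x_{-i})}=\mathbb E\sum_{b:\,p_i(b)>0}r(b)\le1.$$

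The second identity gives $\mathbb EY_3=1$.

Now take expectations in (3). By Fact 2.5, $\mathbb Eu_i\le\mathbb E\log K_i=I(\Psi_i;\Psi_{-i})$. Equality forces $Y_1=Y_2=Y_3=1$ and the last term of (3) to vanish, almost surely. In that case $u_i=\log K_i$. ∎

### 3.3 Only Relabelings Pay as Much

*Proof of Theorem 3.1(3).* Since $Q$ has full support, $P$ and $P^\circ$ have the same null sets. Let $G_i=(B,Z)$ be the pooled view of the agents other than $i$.

**Step 1: two consequences of equality.** If agent $i$ attains the bound, we claim that almost surely

$$K_i\text{ is a function of }(x_i,G_i),\qquad\text{and}\qquad \mathbb E^\circ[K_i\,|\,G_i]=1.\tag{4}$$

Put $H=(F_j,x_{-i})$, which is a function of $G_i$. From $Y_1=Y_3=1$ we get $1/K_i=T_ir$. This is a function of $(x_i,H)$, which proves the first claim.

From $Y_2=1$ and Lemma 3.2 we get $\mathbb E[1/K_i|H]=W_ir=1$. By Bayes' rule $\mathbb E[1/K_i|H]=1/\mathbb E^\circ[K_i|H]$, so $\mathbb E^\circ[K_i|H]=1$. Under $P^\circ$, the answer $x_i$ is independent of $G_i$ given $Z$. Since $K_i$ is a function of $(x_i,H)$, it follows that $\mathbb E^\circ[K_i|G_i]$ is a function of $H$. It therefore equals $\mathbb E^\circ[K_i|H]=1$.

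When $n=2$, equality for $i$ also gives (4) for the other agent $j$. Here $K_j=K_i$, $G_j=F_i$, and both agents have the same $P^\circ$. The equation $Y_1=1$ reads $K_i=p_i(x_j)/r(x_j)$, which is a function of $(x_j,F_i)$. By (2) it implies $\mathbb E^\circ[K_i|F_i]\le1$, and equality holds because $\mathbb E^\circ K_i=1$.

In both cases of the theorem, then, (4) holds for every agent.

**Step 2: $Z$ is independent of $\Psi$.** This is immediate for a silent scheme, so assume that $Q$ has full rank. The law of $Z_k$ given $\Psi$ does not depend on the prior. So independence of $Z_k$ and $\Psi$ means the same under $P$ as under any agent's $P^\circ$.

Suppose that $Z_{k-1}$ is independent of $\Psi$, and that agent $i$ speaks in round $k$. By Lemma 2.6, the $P^\circ$-law of $\Psi$ given $Z_k$ is $\alpha\otimes Q_{-i}$, where $\alpha$ depends on $Z_k$. By (4) and the tower property, $\mathbb E^\circ[K_i|\Psi_{-i},Z_k]=1$. Since $Q_{-i}$ has full support, almost surely

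$$\sum_a\alpha(a)\,Q(b|a)=Q_{-i}(b)\qquad\text{for every }b\in\Sigma_{-i}.$$

The vector $Q_i$ solves the same system, and the posteriors are linearly independent. So $\alpha=Q_i$, and $Z_k$ is independent of $\Psi$. By induction this holds for every $k$, and hence for $Z$.

**Step 3: the answers are permutations.** Condition on $Z$ under $P^\circ$. Then $(\Psi_i,x_i)$ is independent of $G_i$, and $\Psi$ has full support by Step 2.

Suppose that signals $\sigma$ and $\sigma'$ both lead to the answer $a$ with positive probability. The first part of (4) gives $K_i(\sigma,b)=K_i(\sigma',b)$ for every $b$. So $Q(\cdot|\sigma)=Q(\cdot|\sigma')$, and hence $\sigma=\sigma'$.

Different signals therefore use disjoint nonempty sets of answers. There are as many answers as signals, so $x_i$ is a permutation of $\Psi_i$. ∎

## 4 Extending the Guarantee to Effort and Cheap Signals

We use the zero-one effort model of [KS19]. Before any talk, agent $i$ pays $e_i$ to observe her signal with probability $\lambda_i$, and otherwise observes nothing. These choices are independent of each other and of the signals. Utility is payment minus cost. Write $I_i=I(\Psi_i;\Psi_{-i})$.

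**Corollary 4.1.** Let $Q$ be admissible. Every stable scheme pays agent $i$ at most $\lambda_iI_i$ in expectation. If only one agent ever works, nobody's expected payment is positive, whatever she tells the others.

If $e_i\le I_i$ for every $i$, then full effort with truth-telling is an equilibrium. It gives every agent at least as much utility as any stable scheme with any effort probabilities.

*Proof.* Apply Theorem 3.1(2) to the observations $\tilde\Psi_i\in\Sigma_i\cup\{\bot\}$. By data processing, $I(\tilde\Psi_i;\tilde\Psi_{-i})\le I(\tilde\Psi_i;\Psi_{-i})=\lambda_iI_i$. If only one agent works, each of these mutual informations is zero.

When $e_i\le I_i$, utility is at most $\lambda_i(I_i-e_i)\le I_i-e_i$, which is the truthful utility. An agent who does not work, facing truthful peers, expects at most zero by (1) and Fact 2.5. ∎

Next, let $C$ be a finite-valued feature of the question that everyone sees, such as the length of an essay. It may be correlated with $\Psi$ in any way.

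**Corollary 4.2.** Every stable scheme pays agent $i$ at most $I(\Psi_i;\Psi_{-i}|C)$ in expectation. Truth-telling attains this when the priors conditional on $C$ are admissible. A stable scheme whose answers are determined by $C$ and $Z$ pays zero.

*Proof.* Apply Theorem 3.1 conditionally on each value of $C$. In the last case, Lemma 3.2 gives $S_i=T_i=W_i=1$ for every $i$. ∎

So public cheap signals cannot be used for the coordination described in [GWL16].

## 5 Which Information Measures Can Be Paid

Kong and Schoenebeck introduced a large family of measures that satisfy the data processing inequality. We now ask which measures survive communication. In this section $n=2$, we write $K=K_1=K_2$, and $\mathcal Q$ is the set of admissible priors.

Call a function $V:\mathcal Q\to[0,\infty)$ *payable* if some strictly truthful, communication-proof mechanism gives both agents expected payment $V(Q)$ under truth-telling, for every $Q\in\mathcal Q$.

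For $Q\in\mathcal Q$ and a positive distribution $\alpha$ on $\Sigma_1$, put $Q^\alpha(a,b)=\alpha(a)Q(b|a)$. Rescaling rows or columns by positive numbers preserves admissibility, so $Q^\alpha\in\mathcal Q$. We say that $V$ is *concave in each marginal* if $\alpha\mapsto V(Q^\alpha)$ is concave for every $Q$, and the same holds with the agents exchanged.

### 5.1 A Characterization

**Theorem 5.1.** A continuous function $V:\mathcal Q\to[0,\infty)$ is payable if and only if it is invariant under relabeling each agent's signals and concave in each marginal. If such a $V$ is bounded, the payments can be bounded.

*Proof of necessity.* Let $Q'$ be a relabeled copy of $Q$. Under $Q$, the agents can relabel their signals and report truthfully for $Q'$. This scheme is stable, so $V(Q')\le V(Q)$. By symmetry the two are equal.

Let $\alpha=\lambda\alpha'+(1-\lambda)\alpha''$. Under $Q^\alpha$, let agent 1 with signal $a$ send one message with probability $\lambda\alpha'(a)/\alpha(a)$, and another message otherwise. Given the message, the signals have law $Q^{\alpha'}$ or $Q^{\alpha''}$. Let both agents report truthfully for that law. The scheme is stable, so
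$$\lambda V(Q^{\alpha'})+(1-\lambda)V(Q^{\alpha''})\le V(Q^\alpha).$$
The argument for agent 2 is the same. ∎

For sufficiency we ask both agents for the prior. Any inconsistency raises an alarm, and so does any suspicion of an alarm. Let $G(b,p)=2p(b)-\|p\|^2\le1$ be the quadratic scoring rule, and let $j$ denote the peer of $i$. For $R\in\mathcal Q$, put $g_i(R)=\mathbb E_{x\sim R}\,G(x_j,R(\cdot|x_i))$.

**Alarm Mechanism.**

**Report.** Agent $i$ submits an answer $x_i$, a forecast $p_i$ of $x_j$, a distribution $R^i$ on $\Sigma_1\times\Sigma_2$, and a number $c_i\in[0,1]$. The truthful report is $(\sigma_i,Q(\cdot|\sigma_i),Q,0)$.

Her *alarm* is $L_i=0$ if $R^i\in\mathcal Q$, $p_i=R^i(\cdot|x_i)$ and $c_i=0$. Otherwise $L_i=1$.

**Payment.**

$$u_i=G(x_j,p_i)-\|R^i-R^j\|^2-(c_i-L_j)^2+\begin{cases}G\big(x_j,R^j(\cdot|x_i)\big)+V(R^j)-2g_i(R^j)&\text{if }L_j=0,\\ -1&\text{if }L_j=1.\end{cases}$$

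These payments are bounded when $V$ is.

*Proof of sufficiency.* Against a truthful peer, each of the four parts of agent $i$'s report enters a separate term, which the truthful value uniquely maximizes in expectation. Her expected payment is then $V(Q)$. Now fix $Q\in\mathcal Q$ and a stable scheme.

**Step 1: the agents agree on the prior and the alarm.** Each of $p_i$, $R^i$ and $c_i$ enters $u_i$ only through its own quadratic score. So

$$p_i=P(x_j=\cdot\,|F_i),\qquad R^i=\mathbb E[R^j|F_i],\qquad c_i=P(L_j=1|F_i).$$

The middle identity gives $\mathbb E\|R^i-R^j\|^2=\mathbb E\|R^j\|^2-\mathbb E\|R^i\|^2$ for both orders of the agents. Hence $R^1=R^2=:R$. Since $L_i=0$ implies $c_i=0$, we have $P(L_i=0,L_j=1)=0$. Hence $L_1=L_2=:L$.

The pair $(R,L)$ is almost surely a function of $F_1$ and also a function of $F_2$. These views are independent given $Z$ under $P^\circ$, which has the same null sets as $P$. So $(R,L)$ is almost surely a function of $Z$.

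**Step 2: the payment given $Z$.** If $L=1$, then $u_i\le0$.

Suppose that $L=0$, and let $J$ be the law of $(x_1,x_2)$ given $Z$. Since $p_i=R(\cdot|x_i)$ is a correct forecast,
$$J(a,b)=J_1(a)R(b|a)=J_2(b)R(a|b),$$
where subscripts denote marginals. As $R$ is positive, $J_1(a)/R_1(a)=J_2(b)/R_2(b)$ for all $a,b$. So $J=R$, and $\mathbb E[u_i|Z]=V(R)$.

By Lemma 2.6, the forecast
$$P(x_j=b|F_i)=\frac{\mathbb E^\circ[K\,\mathbf 1(x_j=b)\,|\,F_i]}{\mathbb E^\circ[K\,|\,F_i]}$$
depends only on $(\Psi_i,Z)$. It equals $R(b|x_i)$, and these posteriors are distinct for distinct answers. So, given $Z$, the answer $x_i$ is a function of $\Psi_i$. This function is onto because $J$ has full support, and hence it is a permutation. Thus $R$ is a relabeled copy of $Q^{(\infty)}$, the law of $\Psi$ given $Z$.

Extend $V$ by zero outside $\mathcal Q$. We have shown that

$$\mathbb Eu_i\le\mathbb E\,V(Q^{(\infty)}).\tag{5}$$

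**Step 3: talk cannot raise $V$.** Let $Q^{(k)}$ be the law of $\Psi$ given $Z_k$, so that $Q^{(0)}=Q$. By Lemma 2.6, $Q^{(k)}$ is obtained from $Q$ by rescaling rows and columns with nonnegative numbers.

If $Q^{(k-1)}$ lacks full support, then so does $Q^{(k)}$, and $V$ vanishes on both. Otherwise $Q^{(k-1)}\in\mathcal Q$. The speaker's message then leaves her posteriors unchanged, and replaces her marginal by a random marginal with the same mean.

By concavity, some affine function of her marginal lies above $V$ on positive marginals and touches it at the current one. Since $V\ge0$, this function is also nonnegative on the boundary, where $V=0$. Hence $\mathbb E[V(Q^{(k)})|Z_{k-1}]\le V(Q^{(k-1)})$.

Finally, $Q^{(k)}\to Q^{(\infty)}$ almost surely. The extended $V$ is lower semicontinuous, because $\mathcal Q$ is open in the simplex. Fatou's lemma gives $\mathbb EV(Q^{(\infty)})\le V(Q)$, and (5) completes the proof. ∎

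For a silent scheme $Q^{(\infty)}=Q$, and concavity is not used. So without talk, every $f$-mutual information can be paid by a strictly truthful and focal mechanism with one question and two agents.

### 5.2 Only Shannon's Measure Survives

For $f$ convex on $(0,\infty)$ with $f(1)=0$, the $f$-mutual information of [KS19] is

$$MI^f(Q)=\sum_{a,b}Q(a,b)\,f\!\left(\frac1{K(a,b)}\right).$$

**Theorem 5.2.** Let $|\Sigma_1|\ge3$. Then $MI^f$ is payable if and only if it is a nonnegative multiple of Shannon mutual information.

*Proof.* Positive multiples are payable by Theorem 3.1, and zero is payable by Theorem 5.1.

Conversely, let $MI^f$ be payable. The function $g(t)=tf(1/t)$ is convex, $g(1)=0$, and

$$MI^f(Q)=\sum_{a,b}Q_1(a)Q_2(b)\,g\!\left(\frac{Q(b|a)}{Q_2(b)}\right).$$

By Theorem 5.1 this is concave in $Q_1$ for admissible priors. By continuity, it is concave on the closed simplex for every positive channel $Q(b|a)$.

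**Step 1: a rare signal.** Fix $0<s_1<s_2<s_3$. Let $Q_1=\alpha$ be supported on three signals, and write $s=\sum_k\alpha_ks_k$. Let the $k$-th signal produce one fixed element of $\Sigma_2$ with probability $\varepsilon s_k$, and spread the remaining probability evenly. Then

$$\frac{MI^f}\varepsilon=\sum_k\alpha_k\left[s\,g\!\left(\frac{s_k}s\right)+\frac{1-\varepsilon s}\varepsilon\;g\!\left(1+\frac{\varepsilon(s-s_k)}{1-\varepsilon s}\right)\right].$$

Let $g'(1;y)$ be the one-sided derivative of $g$ at $1$ in direction $y$. It is convex and positively homogeneous in $y$. Put $h(t)=g(t)+g'(1;1-t)$, which is convex. Letting $\varepsilon\downarrow0$ shows that

$$\Phi(\alpha)=\sum_k\alpha_k\,s\,h(s_k/s)$$

is concave.

**Step 2: a constant slope.** Choose vectors $v\ne0$ and $w$ with
$$\sum_k v_k=\sum_k v_ks_k=\sum_k w_k=0,\qquad\sum_k w_ks_k=1.$$
Moving along $v$ leaves $s$ fixed, so $\Phi$ is affine in that direction, with slope $m(s)=\sum_kv_k\,s\,h(s_k/s)$.

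For all but countably many $s\in(s_1,s_3)$, the function $h$ is differentiable at the three points $s_k/s$. Take such an $s$, a positive $\alpha$ with mean $s$, and a small fixed $\delta>0$. Concavity on the segment with endpoints $\alpha\pm(\eta w+\delta v)$ gives

$$\delta\,[m(s+\eta)-m(s-\eta)]\le2\Phi(\alpha)-\Phi(\alpha+\eta w)-\Phi(\alpha-\eta w)=o(|\eta|).$$

Both signs of $\eta$ are allowed, so $m'(s)=0$. Since $m$ is locally Lipschitz, it is constant on $(s_1,s_3)$.

**Step 3: solving for $h$.** Fix $s>0$ and put $D(y)=s\,h(y/s)-h(y)$. Take any $s_1<\min(s,1)$, any $s_3>\max(s,1)$, and any $s_2$ between them. The equality $m(s)=m(1)$ says that the three points $(s_k,D(s_k))$ are collinear. So $D$ is affine on $(0,\infty)$.

Taking right derivatives, $h'(y/s)-h'(y)$ does not depend on $y$. The monotone function $z\mapsto h'(e^z)$ therefore has translation-invariant increments, so it is affine. Hence $h(t)$ is $c\,t\log t$ plus an affine function, with $c\ge0$.

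In particular $h$ has no kink at $1$. Its two summands are convex, so neither has one, and $g'(1;1-t)$ is affine in $t$. Thus $g(t)=c\,t\log t+c'(t-1)$. The last term contributes nothing to $MI^f$, so $MI^f=c\,I(\Psi_1;\Psi_2)$. ∎

In particular, the total variation measure, through which [KS19] reconstructs [DG13], is not payable once an agent has three signals.

## 6 Impossibility (Tightness) Results

The Surprise Forecast Mechanism asks for a forecast of a forecast, and for $n\ge3$ it assumes that talk is public. This section shows that the obvious ways to remove these features fail.

### 6.1 Simpler Reports Do Not Suffice

**Proposition 6.1.** For two agents, no mechanism with truthful reports $(\sigma_i,Q(\cdot|\sigma_i))$ is strictly truthful.

*Proof.* Take an admissible $Q$ and distinct $\sigma,\sigma'\in\Sigma_1$. Define
$$Q'(a,b)\propto Q(a,b)\,\frac{Q(\sigma,b)}{Q(\sigma',b)}.$$
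This rescales columns, so $Q'$ is admissible and agent 2's truthful reports are unchanged. Moreover $Q'(\cdot|\sigma')=Q(\cdot|\sigma)$.

Agent 1 therefore faces the same distribution of reports with signal $\sigma$ under $Q$ as with signal $\sigma'$ under $Q'$. Her two truthful reports differ, so they cannot both be the unique best response. ∎

Asking more questions does not replace forecasts either. The next statement extends Frongillo's example [Fro26] to every mechanism that collects only answers. It assumes that the agents can tell which question is which, as agents who discuss the questions can.

**Proposition 6.2.** Let two agents with $\Sigma_1=\Sigma_2$ answer finitely many i.i.d. questions, with real payments that depend only on the two lists of answers. Suppose that, for every admissible prior, truth-telling is an equilibrium against all deviations and no equilibrium pays either agent more. Then the payments are constant.

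*Proof.* Mix the uniform distribution on the diagonal with weight $\varepsilon$ of the uniform distribution on all pairs. This prior is admissible for $0<\varepsilon<1$. Letting $\varepsilon\to0$ in the equilibrium conditions gives
$$u_1(x,x)\ge u_1(x',x)\quad\text{and}\quad u_2(x,x)\ge u_2(x,x')$$
for all lists $x,x'$.

So, under every prior, it is an equilibrium for both agents to submit a fixed list $x$. For a suitable $x$, this pays agent 1 the maximum value of $u_1$. Truth-telling pays an average of all values of $u_1$ with positive weights, and by assumption it pays no less. So $u_1$ is constant. The same holds for $u_2$. ∎

### 6.2 Three Agents with Private Channels

Now let every pair of agents also have a private channel. An agent's view includes the private messages that she sends and receives, and stability is defined as before. We use the following case of the theorem of Ben-Or, Goldwasser and Wigderson. A full proof is in [AL17].

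**Fact 6.3 ([BGW88]).** Let $n\ge3$ agents hold inputs from finite sets, and let $y_1,\dots,y_n$ be functions of the inputs. There is a protocol over private channels such that, when everyone follows it, agent $i$ learns $y_i$, and the distribution of her view depends on the inputs only through her own input and $y_i$.

**Proposition 6.3.** Let $n\ge3$, and consider any strictly truthful mechanism. Let $Q'$ be an admissible prior with rational entries. Under every prior, some stable scheme with private channels ignores the signals entirely and pays each agent her truthful expected payment under $Q'$.

Consequently, if no such scheme ever pays more than truth-telling, each agent's truthful payment is the same under all rational admissible priors, and it can be earned without any information.

*Proof.* Choose $N$ and a map $y:\mathbb Z_N\to\prod_i\Sigma_i$ that sends the uniform distribution to $Q'$. Each agent privately draws a uniform $U_i\in\mathbb Z_N$. Using Fact 6.3, agent $i$ learns the $i$-th coordinate $y_i$ of $y(U_1+\dots+U_n)$. She then reports $\tau_i(y_i,Q')$.

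Her input $U_i$ is independent of the sum. Given $(U_i,y_i)$, the rest of her view is independent of the other inputs. So her belief about $y_{-i}$ is $Q'(\cdot|y_i)$, and her report is a best response. The scheme is therefore stable, and it pays the truthful amounts for $Q'$.

For the last claim, apply this to two rational admissible priors in both orders. ∎

Together, Theorem 3.1 and Proposition 6.3 settle the question of unrestricted talk among the participants. A mechanism can pay for information and resist every stable scheme when there are two agents, and it cannot when there are more.
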